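\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Expn}{Exp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Classification of Tetravalent\\[1ex]
Vertex- and Edge-Transitive Graphs Over Doubled Cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kuzman, Malni\v c and Poto\v cnik (J.~Combin.\ Theory Ser.~B, 131 (2018)) used the divisors of $x^n\pm1\in\ZZ_p[x]$ to describe the $4$-valent vertex- and edge-transitive graphs whose quotient by an elementary abelian minimal normal subgroup of odd order is a cycle. We give a short, self-contained proof of their theorem by elementary linear algebra, without the theory of covering projections. The proof also corrects one clause: the vertex stabilizer, stated to be $\ZZ_2\ltimes\ZZ_2^d$ in the arc-transitive case, is sometimes a nonsplit extension. We determine exactly when this happens.
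\end{abstract}

\section{Introduction}
\label{sec:intro}

Normal quotients are a standard tool in the study of $4$-valent symmetric graphs. Gardiner and Praeger \cite{GP0,GP1} considered the quotient by an elementary abelian normal $p$-subgroup $N$. This is the simple graph $\Gamma_N$ whose vertices are the $N$-orbits, two distinct orbits being adjacent if some edge of $\Gamma$ joins them. For the case in which $\Gamma_N$ is a cycle and $N$ is minimal normal, they found all the graphs when $p=2$, and two extremal families when $p$ is odd.

The classification for odd $p$ was completed by Kuzman, Malni\v c and Poto\v cnik \cite{KMP}, who assumed only vertex- and edge-transitivity. Later work treats the automorphism groups of graphs generalizing the extremal families \cite{MSW}, and the minimal normal subgroups of half-arc-transitive groups with cyclic quotients \cite{PP}. We know of no second proof of the classification itself. To state it we need the following notions from \cite{KMP}; references to that paper follow its arXiv version.

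Throughout, $p$ is an odd prime, $\epsilon\in\{0,1\}$, and $\Delta_{n,\epsilon}=x^n-(-1)^\epsilon\in\ZZ_p[x]$. Scalar factors play no role, so \emph{divisors of $\Delta_{n,\epsilon}$ are always scaled to have constant term $1$}. A divisor is \emph{proper} if its degree is less than $n$.

\begin{definition}
Let $g$ be a proper divisor of $\Delta_{n,\epsilon}$ and put $r=n-\deg g$. Let $M_g$ be the $r\times n$ matrix whose rows list the coefficients of $g,xg,\ldots,x^{r-1}g$, and let $u_0,\ldots,u_{n-1}$ be its columns. The graph $\Gamma_g$ has vertex set $\ZZ_p^r\times\ZZ_n$ and edges $(v,i)\sim(v\pm u_i,i+1)$.
\end{definition}

\begin{definition}
For a proper divisor $g\neq1$ of $\Delta_{n,\epsilon}$, let $d=\Expn(g)$ be the greatest common divisor of the exponents occurring in $g$. For $g=1$ put $d=\Expn(g)=n$. The polynomial $g_d$ with $g(x)=g_d(x^d)$ is said to be \emph{associated} with $g$.
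\end{definition}

\begin{definition}
The \emph{reciprocal} of $f=1+\alpha_1x+\ldots+\alpha_mx^m$, $\alpha_m\ne0$, is $f^*=\alpha_m^{-1}x^mf(1/x)$. We call $f$ \emph{reflexible of type $1$} if $f^*(x)=f(x)$, and \emph{reflexible of type $2$} if $f^*(x)=f(-x)$. The constant $1$ is counted as type $1$ only. A proper divisor $g$ of $\Delta_{n,\epsilon}$ is \emph{weakly reflexible} if $g_d$ is reflexible. It is a \emph{maximal divisor} if it divides no other proper divisor, and a \emph{maximal weakly reflexible divisor} if it is weakly reflexible and divides no other weakly reflexible proper divisor.
\end{definition}

\begin{example}
\label{ex:first}
Over $\ZZ_5$, the polynomial $g=1+2x+4x^2+3x^3$ satisfies $(1-2x)g=1-x^4$. Here $d=1$ and $g^*=1+3x+4x^2+2x^3=g(-x)$, so $g$ is reflexible of type $2$. The graph $\Gamma_g$ has vertex set $\ZZ_5\times\ZZ_4$ and edges $(v,i)\sim(v\pm2^i,i+1)$.
\end{example}

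We shall prove the following.

\begin{theorem}
\label{thm:main}
Let $H$ be a vertex- and edge-transitive group of automorphisms of a finite connected simple $4$-valent graph $\Gamma$. Suppose that $H$ has a minimal normal subgroup $N\cong\ZZ_p^r$, $p$ an odd prime, for which $\Gamma_N$ is a cycle of length $n\ge3$. Let $A$ be the normalizer of $N$ in $\Aut(\Gamma)$, and $A_0$ a vertex stabilizer in $A$.

Then $N$ is semiregular on vertices, $r\le n$, and $\Gamma\cong\Gamma_g$ for a divisor $g$ of degree $n-r$ of $\Delta_{n,0}$ or $\Delta_{n,1}$, say of $\Delta_{n,\epsilon}$. The number $d=\Expn(g)$ divides $n$ and $r$. The group $A$ is arc-transitive if and only if $g$ is weakly reflexible. Furthermore:
\begin{enumerate}[\rm(a)]
\item If $g$ is not weakly reflexible, then $g_d$ is a maximal divisor of $\Delta_{n/d,\epsilon}$ and $A_0\cong\ZZ_2^d$.
\item If $g$ is weakly reflexible, then $g_d$ is a maximal weakly reflexible divisor of $\Delta_{n/d,\epsilon}$, and $A_0$ contains $\ZZ_2^d$ with index $2$. If $g_d$ has type $1$ or $d$ is even, then $A_0\cong\ZZ_2\ltimes\ZZ_2^d$. In the remaining case $A_0\cong\ZZ_4\ltimes\ZZ_2^{d-1}$, and $A_0$ is not a semidirect product $\ZZ_2\ltimes\ZZ_2^d$.
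\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.8]{KMP} with one change. There, $A_0\cong\ZZ_2\ltimes\ZZ_2^d$ is asserted in all of case (b). Read as a split extension, that assertion is false: the graph of Example~\ref{ex:first} has $A_0\cong\ZZ_4$. Theorem~\ref{thm:main} contains all the other assertions, and gives the exact range in which this one holds.

The proof in \cite{KMP} classifies the vertex- and edge-transitive groups of the doubled cycle, computes their action on homology, and applies the lifting theory of \cite{MMP}. We need none of these steps. Instead, taking midpoints of pairs of neighbours gives coordinates on $\Gamma$ in which all of $A$ is affine. A single lemma on sign changes of a code then yields both the stabilizer and the criterion for arc-transitivity. Maximality follows because a sign change is an involution.

The use of cyclic and negacyclic codes is due to \cite{KMP}, as is the idea of testing a symmetry on a codeword of least degree. Our proof of semiregularity is a variant of the one given there. The number $\Expn(g)$ also governs the decomposition of a code into coordinate blocks, by a result of Kashiwagi and Kikumasa that Zhu and Wu \cite{ZW} extend to constacyclic codes. Lemma~\ref{lem:signs} is close to their argument on supports, and the proof of Lemma~\ref{lem:div} is as in \cite{ZW}. The link between reversed codes and reciprocal polynomials goes back to Massey \cite{Mas}. All the facts we need from these papers are proved below.

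Section~\ref{sec:prelim} deals with codes, Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:examples} checks the counterexample directly.

\section{Preliminaries}
\label{sec:prelim}

Fix $n\ge3$ and $\epsilon$. Maps are written on the left.

\subsection{Cyclic and negacyclic codes}

Let $E$ be the space of sequences $w=(w_i)_{i\in\ZZ}$ over $\ZZ_p$ with $w_{i+n}=(-1)^\epsilon w_i$. We identify $w$ with $w_0+w_1x+\ldots+w_{n-1}x^{n-1}\in\ZZ_p[x]/(\Delta_{n,\epsilon})$. Multiplication by $x$ is then the shift $(xw)_i=w_{i-1}$. Hence the nonzero shift-invariant subspaces of $E$ are the ideals $W_g=(g)$, where $g$ is a proper divisor of $\Delta_{n,\epsilon}$. The ideal $W_g$ consists of the multiples of $g$ of degree less than $n$, so the rows of $M_g$ form a basis for it.

\begin{lemma}
\label{lem:div}
If $g$ is a proper divisor of $\Delta_{n,\epsilon}$, then $d=\Expn(g)$ divides $n$ and $n-\deg g$, and $g_d$ is a proper divisor of $\Delta_{n/d,\epsilon}$.
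\end{lemma}

\begin{proof}
We may assume $g\ne1$. Write $\Delta_{n,\epsilon}=gh$ and let $h_0$ be the sum of the terms of $h$ with exponent divisible by $d$. Then $gh_0$ is the corresponding part of $\Delta_{n,\epsilon}$. It cannot be a nonzero constant, so $d\mid n$ and $gh_0=\Delta_{n,\epsilon}$. The assertions follow.
\end{proof}

\subsection{Sign changes and reversal}

A \emph{sign sequence} is a sequence $\delta=(\delta_i)_{i\in\ZZ}$ with $\delta_i=\pm1$ and $\delta_{i+n}=\delta_i$. It acts on $E$ by $(\delta w)_i=\delta_iw_i$. The \emph{reversal} $S$ acts on $E$ by $(Sw)_i=w_{-1-i}$. We have $Sx=x^{-1}S$, and if $\deg g=m$, then $x^{m+1}Sg$ is a nonzero scalar multiple of $g^*$, which again divides $\Delta_{n,\epsilon}$. Therefore
\begin{equation}
\label{eq:rev}
SW_g=W_{g^*}.
\end{equation}

\begin{lemma}
\label{lem:signs}
Let $f,g$ be proper divisors of $\Delta_{n,\epsilon}$, let $d=\Expn(g)$, and let $\delta$ be a sign sequence. Then $\delta W_g=W_f$ if and only if, for some $\eta=\pm1$,
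\[
\delta_{i+d}=\eta\delta_i\ \text{ for all } i,\qquad\text{and}\qquad f(x)=g_d(\eta x^d).
\]
\end{lemma}

\begin{proof}
Either condition forces $f$ and $g$ to have the same degree $m$. Write $g=\sum\alpha_jx^j$ and $f=\sum\beta_jx^j$. Suppose that $\delta W_g=W_f$. For each $i$, the word $x^{-i}\delta x^ig=\sum_j\delta_{i+j}\alpha_jx^j$ lies in $W_f$. It has degree $m$ and constant term $\delta_i$, so it equals $\delta_if$. Thus
\begin{equation}
\label{eq:coeff}
\delta_{i+j}\alpha_j=\delta_i\beta_j\qquad(i\in\ZZ,\ 0\le j\le m).
\end{equation}
The integers $j$ for which $\delta_{i+j}/\delta_i$ is independent of $i$ form a subgroup of $\ZZ$. This subgroup contains $n$ and every $j$ with $\alpha_j\ne0$, so it contains $d$. Hence $\delta_{i+d}=\eta\delta_i$ for a fixed $\eta$, and \eqref{eq:coeff} now says that $f(x)=g_d(\eta x^d)$.

Conversely, the two conditions imply \eqref{eq:coeff}, that is, $\delta x^ig=\delta_ix^if$ for all $i$. So $\delta W_g=W_f$.
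\end{proof}

\begin{corollary}
\label{cor:sym}
Let $g$ be a proper divisor of $\Delta_{n,\epsilon}$ and let $d=\Expn(g)$.
\begin{enumerate}[\rm(i)]
\item A sign sequence $\delta$ preserves $W_g$ if and only if $\delta_{i+d}=\delta_i$ for all $i$.
\item Some map $\delta S$ preserves $W_g$ if and only if $g$ is weakly reflexible. In that case the admissible $\delta$ are exactly the sequences of signs with $\delta_{i+d}=\eta\delta_i$ for all $i$, where $\eta=1$ if $g_d$ has type $1$ and $\eta=-1$ if it has type $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $g=1$, then $W_g=E$ and $d=n$, and both parts are clear. Let $g\ne1$. Then $g_d(-x)\ne g_d(x)$ by the definition of $d$, so Lemma~\ref{lem:signs} with $f=g$ gives (i).

By \eqref{eq:rev}, $\delta S$ preserves $W_g$ if and only if $\delta W_g=W_{g^*}$. Since $g^*(x)=g_d^*(x^d)$, the lemma turns this into the conditions $\delta_{i+d}=\eta\delta_i$ and $g_d^*(x)=g_d(\eta x)$. It remains to check that, when the second condition holds, the solutions of the first have period $n$. This could fail only for $\eta=-1$ and $n/d$ odd. But then the nonconstant polynomial $g_d^*(x)=g_d(-x)$ would divide both $x^{n/d}-1$ and $x^{n/d}+1$, which is impossible for odd $p$.
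\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We regard $N$ as a vector space over $\ZZ_p$ and write $z+v$ for the image of a vertex $z$ under $v\in N$. Let $V_i$, $i\in\ZZ_n$, be the $N$-orbits in cyclic order. Each $a\in A$ induces by conjugation a map $L_a\in\GL(N)$, so that $a(z+v)=a(z)+L_av$. Put $s_a=1$ or $s_a=-1$ according as $a$ induces a rotation or a reflection of $\Gamma_N$.

\subsection{The graph}

\begin{claim}
\label{cl:coord}
The group $N$ is semiregular. The vertex set can be identified with $N\times\ZZ_n$ so that $N$ acts by translation on the first factor, the edges are $(v,i)\sim(v\pm u_i,i+1)$ for certain nonzero $u_i\in N$, and each $a\in A$ has the form
\begin{equation}
\label{eq:affine}
(v,i)\mapsto(L_av+t,\ s_ai+k)\qquad(t\in N,\ k\in\ZZ_n).
\end{equation}
\end{claim}

\begin{proof}
The orbits $V_i$ have equal size. By edge-transitivity, none of them contains an edge, and all pairs of consecutive orbits are joined by equally many edges. As $N$ is transitive on each orbit, every vertex of $V_i$ has two neighbours in $V_{i+1}$ and two in $V_{i-1}$. An element of $N$ fixing a vertex preserves both pairs. Having odd order, it fixes all four neighbours, and so it is trivial by connectedness.

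Since $p$ is odd, the two neighbours of $z\in V_i$ in $V_{i+1}$ have a unique \emph{midpoint} $\mu(z)\in V_{i+1}$: they are $\mu(z)\pm u_i$ for some $u_i\ne0$. Translating by $N$ shows that $\pm u_i$ depends only on $i$ and that $\mu$ commutes with $N$. So $\mu$ permutes the vertices, and the neighbours of $z$ in $V_{i-1}$ are $\mu^{-1}(z)\pm u_{i-1}$. Elements of $A$ preserve midpoints, whence
\begin{equation}
\label{eq:mu}
a\mu=\mu^{s_a}a\qquad(a\in A).
\end{equation}

We show that $\mu^n=1$. Fix $z\in V_0$ and write $\mu^n(z)=z+c$. Every vertex has the form $\mu^i(z)+v$, so $\mu^n$ is translation by $c$, and \eqref{eq:mu} gives $L_ac=s_ac$. Suppose that $c\ne0$. Then $N=\gen{c}$ by minimality, so $L_a$ is the scalar $s_a$ for every $a\in H$. Choose $a\in H$ taking the edge $\{z,\mu(z)+u_0\}$ to the edge $\{z,\mu(z)-u_0\}$. If $s_a=1$, then $a$ fixes $z$ and hence also $\mu(z)+u_0$, a contradiction. If $s_a=-1$, then $a(z)=\mu(z)-u_0$, and hence $a(\mu(z)+u_0)=z-2u_0\ne z$, again a contradiction.

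Thus $\mu^n=1$, and we may give the vertex $\mu^i(z)+v$ the label $(v,i)\in N\times\ZZ_n$. The edges are as stated, and \eqref{eq:affine} follows from \eqref{eq:mu} with $(t,k)=a(z)$.
\end{proof}

\begin{claim}
\label{cl:graph}
We have $r\le n$, and $\Gamma\cong\Gamma_g$ for a divisor $g$ of degree $n-r$ of some $\Delta_{n,\epsilon}$.
\end{claim}

\begin{proof}
A vertex- and edge-transitive group of a cycle contains all rotations. Indeed, if it contains a reflection, then it is arc-transitive and hence the full dihedral group. So some $\rho\in H$ maps each $V_i$ to $V_{i+1}$. The map $R=L_\rho$ satisfies $Ru_i=\pm u_{i+1}$. The signs of the $u_i$ are at our disposal, so we may put $u_i=R^iu_0$ for all $i\in\ZZ$. Then $R^nu_0=(-1)^\epsilon u_0$ for some $\epsilon$, and so $u_{i+n}=(-1)^\epsilon u_i$ for all $i$.

By connectedness $u_0,\ldots,u_{n-1}$ span $N$. Hence $r\le n$, and the map
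\begin{equation}
\label{eq:code}
\varphi\mapsto(\varphi(u_i))_{i\in\ZZ}
\end{equation}
identifies the dual space of $N$ with an $r$-dimensional subspace $W$ of $E$. Under this identification the transpose $\varphi\mapsto\varphi R$ of $R$ becomes $x^{-1}$. So $W$ is shift-invariant, and $W=W_g$ for a divisor $g$ of degree $n-r$. Use as coordinates on $N$ the functionals corresponding to $g,xg,\ldots,x^{r-1}g$. Then $u_0,\ldots,u_{n-1}$ are the columns of $M_g$, so $\Gamma\cong\Gamma_g$.
\end{proof}

By Lemma~\ref{lem:div}, $d=\Expn(g)$ divides $n$ and $r$, and $g_d$ is a proper divisor of $\Delta_{n/d,\epsilon}$.

\subsection{The normalizer}

Let $A_0$ be the stabilizer of $(0,0)$. Let $G_0$ be the group of all maps $\delta$ and $\delta S$ of $E$ that preserve $W$, and let $B$ be its subgroup of sign sequences. By Corollary~\ref{cor:sym}, $B\cong\ZZ_2^d$, and the index $|G_0:B|$ is $2$ if $g$ is weakly reflexible and $1$ otherwise.

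\begin{claim}
\label{cl:stab}
We have $A_0\cong G_0$, and $A$ is arc-transitive if and only if $g$ is weakly reflexible.
\end{claim}

\begin{proof}
By \eqref{eq:affine}, each element of $A_0$ has the form $(v,i)\mapsto(Lv,si)$ with $L\in\GL(N)$ and $s=\pm1$. Any such map normalizes $N$. It is an automorphism if and only if there is a sign sequence $\delta$, necessarily unique, such that for all $i$
\[
Lu_i=\delta_iu_i\quad(\text{if } s=1),\qquad\qquad Lu_i=\delta_iu_{-1-i}\quad(\text{if } s=-1).
\]
By \eqref{eq:code}, these equations say that the transpose of $L$ acts on $W$ as $\delta$, respectively as $\delta S$. Every element of $\GL(W)$ is the transpose of exactly one $L$. So we obtain a bijection $A_0\to G_0$, and it reverses products. Hence $A_0\cong G_0$.

The subgroup of $A$ generated by $N$, $\rho$ and $(v,i)\mapsto(-v,i)$ is transitive on the arcs that lead from an orbit to the next one. So $A$ is arc-transitive if and only if $s_a=-1$ for some $a\in A$. As $A=N\gen{\rho}A_0$, we may take $a\in A_0$, and the condition becomes $G_0\ne B$.
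\end{proof}

\begin{claim}
The group $A_0$ has the structure stated in {\rm(a)} and {\rm(b)}.
\end{claim}

\begin{proof}
In case (a), $G_0=B$. In case (b), $G_0\setminus B$ consists of the maps $\delta S$ with $\delta_{i+d}=\eta\delta_i$, and $(\delta S)^2$ is the sign sequence $(\delta_i\delta_{-1-i})_i$. If $\eta=1$, then $S$ is an involution in $G_0\setminus B$. If $\eta=-1$ and $d$ is even, take the solution with $\delta_i=1$ for $-d/2\le i<d/2$. It is symmetric under $i\mapsto-1-i$, so $\delta S$ is an involution. In both cases $G_0\cong\ZZ_2\ltimes\ZZ_2^d$.

Now let $\eta=-1$ and $d=2j+1$. Since $-1-j=j-d$, we have $\delta_j\delta_{-1-j}=-1$. So every $\delta S\in G_0$ has order $4$, and its square lies outside $C=\{\gamma\in B:\gamma_j=1\}$. Also $\delta S$ normalizes $C$, because $-1-j\equiv j\pmod d$. Thus $G_0=\gen{\delta S}\ltimes C\cong\ZZ_4\ltimes\ZZ_2^{d-1}$. All involutions of $G_0$ lie in $B$, whereas any group $\ZZ_2\ltimes\ZZ_2^d$ is generated by involutions.
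\end{proof}

\subsection{Maximality}

\begin{claim}
The divisor $g_d$ has the maximality property stated in {\rm(a)} and {\rm(b)}.
\end{claim}

\begin{proof}
Let $G=G_0\gen{x}$ be the group of all maps $\delta x^k$ and $\delta Sx^k$ that preserve $W$. Its subgroup $G^+=B\gen{x}$ has index $1$ in case (a) and index $2$ in case (b). Since $A=N\gen{\rho}A_0$, the transpose of every $L_a$ is induced by an element of $G$. So the annihilator in $N$ of a $G$-invariant subspace of $W$ is normal in $H$. By minimality of $N$, \emph{the only nonzero $G$-invariant subspace of $W$ is $W$ itself}.

Let $Q$ be a proper divisor of $\Delta_{n/d,\epsilon}$ that is a multiple of $g_d$, and in case (b) assume that $Q$ is weakly reflexible. Put $q(x)=Q(x^d)$ and $U=W_q$, so that $0\ne U\le W$. We must show that $Q=g_d$, that is, $U=W$. Since $d$ divides $\Expn(q)$, Corollary~\ref{cor:sym}(i) shows that $U$ is $G^+$-invariant. This settles case (a).

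In case (b), $g_d$ is weakly reflexible, being its own associated polynomial. So is $q$, which has the same associated polynomial as $Q$. By Corollary~\ref{cor:sym}(ii) there are sign sequences $\delta,\delta'$ with $\delta SW=W$ and $\delta'SU=U$. Put $\gamma=\delta\delta'$, so that $\delta SU=\gamma U$. As $G^+$ has index $2$ in $G$, the subspace $U+\delta SU$ of $W$ is $G$-invariant. Therefore
\[
W=U+\gamma U.
\]
But $\gamma^2=1$, so this equation shows that $\gamma$ preserves $W$. Hence $\gamma\in B$, which gives $\gamma U=U$ and $W=U$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\section{A further example}
\label{sec:examples}

The following check, which does not use Theorem~\ref{thm:main}, shows that the exception in part (b) cannot be removed.

\begin{example}
Let $\Gamma$ be the graph of Example~\ref{ex:first}, a member of the family $C^{\pm\theta}$ of \cite{GP1} in the notation of \cite{KMP}. It is simple, connected and $4$-valent. Since $2^2=-1$ in $\ZZ_5$, the maps
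\[
\tau\colon(v,i)\mapsto(v+1,i),\qquad \rho\colon(v,i)\mapsto(2v,i+1),\qquad a\colon(v,i)\mapsto(2v,-i)
\]
are automorphisms, and they normalize $N=\gen{\tau}\cong\ZZ_5$. The group $\gen{\tau,\rho}$ is vertex-transitive, while $a$ fixes $(0,0)$ and permutes its neighbours in the cycle
\[
(1,1)\mapsto(2,3)\mapsto(4,1)\mapsto(3,3)\mapsto(1,1).
\]
So $H=\gen{\tau,\rho,a}$ is arc-transitive, $N$ is minimal normal in $H$, and $\Gamma_N$ is a $4$-cycle. As $r=1$, any choice of $g$ has $d=1$. Yet $A_0$ contains the element $a$ of order $4$, so it is neither $\ZZ_2$ nor $\ZZ_2\ltimes\ZZ_2=\ZZ_2\times\ZZ_2$.
\end{example}

\end{document}
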